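\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Class}{\boldsymbol{A}}
\newcommand{\vf}{\varphi}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}

\begin{document}
\title[Monotonic rearrangements by a stopping time]{Monotonic rearrangements and $\alpha$-extensions: a stopping time proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Stolyarov, Vasyunin, and Zatitskiy that describes the monotonic rearrangements of dyadic-type classes, such as dyadic $\BMO$ and $A_2$.

In place of a Bellman function argument, we stop the martingale when it reaches one straight line.
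\end{abstract}
\maketitle

\section{Introduction}
Replacing a function $f$ by its non-increasing rearrangement $f^*$ multiplies the $\BMO$ seminorm by at most a dimensional constant~\cite{BDS}. On an interval the constant is one, by a theorem of Klemes~\cite{Kl}; the analogous results for Muckenhoupt and Gehring weights can be found in~\cite{Ko}. Stolyarov and Zatitskiy~\cite{SZ} treated these weights and quadratic $\BMO$ together, describing each class by a planar domain that contains the averages of its members.

For dyadic classes the constant is larger than one. Stolyarov, Vasyunin, and Zatitskiy~\cite{SVZ} found exactly how much the domain must be enlarged (Theorem~\ref{main} below). To state two consequences of their theorem, put
\[
\|f\|_{\BMO}^2=\sup_I\big(\av{f^2}{I}-\av{f}{I}^2\big),\qquad
[w]_{A_2}=\sup_I\,\av{w}{I}\av{w^{-1}}{I},
\]
where $\av{\cdot}{I}$ is the average over $I$ and $I$ runs over the subintervals of $[0,1]$. We write $\BMO^d$ and $A_2^d$ when $I$ runs over the dyadic subcubes of $[0,1]^n$ instead.

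\begin{Cor}[\cite{SVZ}]\label{corBMO}
The best constant in $\|f^*\|_{\BMO}\le C\|f\|_{\BMO^d}$ is $C=(2^n+1)2^{-1-n/2}$.
\end{Cor}

\begin{Cor}[\cite{SVZ}]\label{corA2}
For $Q>1$, the supremum of $[w^*]_{A_2}$ over the weights with $[w]_{A_2^d}\le Q$ is $1+(2^n+1)^2\,2^{-n-2}(Q-1)$.
\end{Cor}

The proof in~\cite{SVZ} delegates the analytic work to a martingale embedding theorem, \cite[Theorem~3.4]{SZ}, which rests on a Bellman function. The later adaptation of that method in~\cite{ASZ} shows what it involves: an auxiliary function, a proof of its local concavity, Bellman induction with a passage to the limit, a truncation, and three cases. For other rearrangement results of this kind, see~\cite{SlZ,Gu}.

Our contribution is Lemma~\ref{key}, which proves the embedding without these ingredients. Given a bad interval for the rearrangement, we draw one line and stop the martingale when it reaches or crosses that line. The affine function that defines the line also serves as the test function, so the overshoot at the stopping time has the favorable sign and costs nothing. Apart from planar convexity, we use only the martingale convergence theorem.

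Comparing an interval of $f^*$ with a union of stopping sets of $f$ is an old idea. Klemes~\cite{Kl} did it with the rising sun lemma, and Calder\'on--Zygmund versions appear in~\cite{NM,BDG}; see also~\cite{Ni} for dyadic $\BMO$. Our affine function and vertical barrier have counterparts in the linear piece and the threshold of the Bellman function in~\cite{ASZ}. The observation in Lemma~\ref{steps} and the three-valued example showing sharpness are taken from~\cite{SVZ}, and we prove both in full.

Section~\ref{s2} contains the definitions, the theorem, and its proof. Section~\ref{s3} derives the two corollaries from one computation.

\section{Preliminaries and main theorem}\label{s2}
We work in the setting of~\cite{SVZ}. A \emph{lens} is a set $\Omega=(\cl\Omega_0)\setminus\Omega_1$, where $\Omega_0,\Omega_1\subsetneq\R^2$ are unbounded, open, and strictly convex, $\cl\Omega_1\subset\Omega_0$, and each ray in $\Omega_0$ has a translate in $\Omega_1$. An open convex set is mapped into itself by shifts in the direction of any ray in its closure. Therefore,
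\begin{equation}\label{cone}
\Omega_1+te\subset\Omega_1\quad(t\ge0)\quad\text{if $\cl\Omega_0$ contains a ray with direction $e$.}
\end{equation}

Monotonicity is defined by means of a line onto which $\partial\Omega_0$ projects injectively. Take this line as the horizontal axis. A vertical line meets $\partial\Omega_0$ at most once, so $\Omega_0$ contains a vertical ray, and we let it point upward. Then $\Omega_0$ is the region above the graph $\partial\Omega_0$ of a convex function $g$ on an open interval. By~\eqref{cone}, \emph{any point vertically above a point of $\Omega_1$ belongs to $\Omega_1$}. Subscripts $1$ and $2$ on points and functions denote coordinates.

\begin{Def}
The class $\Class_\Omega$ consists of the summable functions $\psi\colon(0,1)\to\partial\Omega_0$ with $\av{\psi}{I}\in\Omega$ for all intervals $I\subset(0,1)$.
\end{Def}

Let $(X,\mathfrak A,\mu)$ be a standard non-atomic probability space. A \emph{filtration} $\cF=\{\cF_n\}_{n\ge0}$ is an increasing sequence of finite algebras that starts with the trivial one and generates $\mathfrak A$; null sets are ignored. The \emph{children} of an atom of $\cF_n$ are the atoms of $\cF_{n+1}$ inside it. The filtration is \emph{binary} if no atom has more than two children.

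A summable function $\vf\colon X\to\partial\Omega_0$ generates the martingale $F_n=\mathbb E(\vf\mid\cF_n)$, and $F_n\to\vf$ almost everywhere. A \emph{step} of this martingale is a segment $[\av{\vf}{\omega},\av{\vf}{\omega'}]$, where $\omega'$ is a child of $\omega$. We write $\vf\in\Class_\Omega^\cF$ if $\av{\vf}{\omega}\in\Omega$ for all atoms $\omega$. The \emph{monotonic rearrangement} $\vf^*\colon(0,1)\to\partial\Omega_0$ is the function with the distribution of $\vf$ whose first coordinate is non-increasing. All averages of $\vf$ and $\vf^*$ lie in $\cl\Omega_0$ by convexity.

From now on, $0<\alpha<1$.

\begin{Def}
An \emph{extension} of $\Omega$ is a lens $\tilde\Omega=(\cl\Omega_0)\setminus\tilde\Omega_1$ that contains $\Omega$. It is an \emph{$\alpha$-extension} if $[x,y]\subset\tilde\Omega$ whenever $x,y\in\Omega$ and $[\alpha x+(1-\alpha)y,\,y]\subset\Omega$.
\end{Def}

\begin{Def}\label{mart}
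For a binary filtration $\cF$, a function $\vf\in\Class_\Omega^\cF$ generates an \emph{$\alpha$-martingale} if
\[
|\av{\vf}{\omega}-\av{\vf}{\omega''}|\ge\alpha|\av{\vf}{\omega'}-\av{\vf}{\omega''}|
\]
whenever $\omega',\omega''$ are the two children of $\omega$ and the step from $\omega$ to $\omega'$ is not contained in $\Omega$. For a general filtration, $\{F_n\}$ is an \emph{$\alpha$-martingale} if it is a subsequence of an $\alpha$-martingale generated by $\vf$ and some binary filtration.
\end{Def}

We have $\av{\vf}{\omega}-\av{\vf}{\omega''}=\frac{\mu(\omega')}{\mu(\omega)}(\av{\vf}{\omega'}-\av{\vf}{\omega''})$, and a step that leaves $\Omega$ has distinct endpoints. So in the binary case the definition says that
\begin{equation}\label{mass}
\mu(\omega')\ge\alpha\mu(\omega)\quad\text{whenever the step from $\omega$ to $\omega'$ leaves $\Omega$.}
\end{equation}
In the next two lemmas, the filtration need not be binary.

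\begin{Le}\label{steps}
If $\vf\in\Class_\Omega^\cF$ satisfies~\eqref{mass} and $\tilde\Omega$ is an $\alpha$-extension of $\Omega$, then every step lies in $\tilde\Omega$.
\end{Le}

\begin{proof}
Suppose that the step from $z=\av{\vf}{\omega}$ to $x=\av{\vf}{\omega'}$ leaves $\Omega$, that is, meets $\Omega_1$. Put $y=\av{\vf}{\omega\setminus\omega'}$. Then $z=\beta x+(1-\beta)y$ with $\beta=\mu(\omega')/\mu(\omega)\ge\alpha$. Since $\Omega_1$ is convex and $z\notin\Omega_1$, the segment $[z,y]$ misses $\Omega_1$ and so lies in $\Omega$. It contains $\alpha x+(1-\alpha)y$, whence $[x,y]\subset\tilde\Omega$.
\end{proof}

\begin{Le}\label{key}
Let $\vf\colon X\to\partial\Omega_0$ be summable. If every step of its martingale lies in a lens $\Omega$, then $\vf^*\in\Class_\Omega$.
\end{Le}

\begin{proof}
Suppose that $p=\av{\vf^*}{(s,t)}\in\Omega_1$. Since $\Omega_1$ is open, we may assume $0<s<t<1$, and we may pick $q\in\Omega_1$ vertically below $p$, $q\ne p$. Reflecting the plane in the vertical axis and reversing $(0,1)$ if necessary, we also assume that $F_0$ lies in the half-plane $\{x_1\ge q_1\}$.

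Put $b=\vf^*(s)$. As $p\notin\partial\Omega_0$, the function $\vf^*$ is not a.e.\ constant on $(s,t)$, so $b_1>p_1=q_1$. Let $h(x)=x_2-kx_1-m$ be the affine function that vanishes at $q$ and $b$. Then $h(p)>0$. The function $G(u)=h(u,g(u))$ is convex, $G(q_1)<0$, and $G(b_1)=0$. Hence
\begin{equation}\label{signs}
G(u)<0\quad\text{for } q_1\le u<b_1,\qquad G(u)\ge0\quad\text{for } u\ge b_1.
\end{equation}

Let $E$ be the union of all atoms $\omega$ with $h(\av{\vf}{\omega})\le0$. The maximal such atoms partition $E$, so $\int_Eh(\vf)\,d\mu\le0$. For $\xi\notin E$, the broken line $F_0(\xi)F_1(\xi)F_2(\xi)\dots$ lies in the half-plane $\{h>0\}$ and avoids $\Omega_1$. It cannot meet the line $x_1=q_1$, because the part of that line in $\{h>0\}$ is above $q$ and so lies in $\Omega_1$. Thus it stays in $\{x_1\ge q_1\}$. In the limit, $\vf_1\ge q_1$ and $G(\vf_1)=h(\vf)\ge0$ a.e.\ outside $E$, and~\eqref{signs} gives $\vf_1\ge b_1$ there.

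So $E$ contains $\{\vf_1<b_1\}$, and $h(\vf)\ge0$ on the rest of $E$ by~\eqref{signs}. Consequently,
\begin{equation}\label{tail}
\int_s^1h(\vf^*)=\int_{\{\vf_1<b_1\}}h(\vf)\,d\mu\le\int_Eh(\vf)\,d\mu\le0.
\end{equation}
The equality holds because $\{\vf_1^*<b_1\}\subset(s,1)$, while on the rest of $(s,1)$ we have $\vf^*=b$ and $h(\vf^*)=0$.

On the other hand, $\int_s^th(\vf^*)=(t-s)h(p)>0$. Thus $G(u)>0$ for some value $u\le b_1$ taken by $\vf_1^*$ on $(s,t)$. Since $G$ is convex and $G(b_1)=0$, it is positive everywhere to the left of $u$. Therefore $h(\vf^*)>0$ on $(t,1)$, and $\int_s^1h(\vf^*)>0$. This contradicts~\eqref{tail}.
\end{proof}

\begin{Def}
The number $\alpha$ is \emph{admissible} for $\cF$ if, for some $n$, an atom $\omega$ of $\cF_n$ has a subset $S\in\cF_{n+1}$ with $\mu(S)=\alpha\mu(\omega)$.
\end{Def}

\begin{Th}[{\cite[Theorem~1]{SVZ}}]\label{main}
Let $\tilde\Omega$ be an extension of a lens $\Omega$, and let $\alpha$ be admissible for a filtration $\cF$. The following are equivalent.
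\begin{enumerate}
\item If $\vf\in\Class_\Omega^\cF$ generates an $\alpha$-martingale, then $\vf^*\in\Class_{\tilde\Omega}$.
\item The lens $\tilde\Omega$ is an $\alpha$-extension of $\Omega$.
\end{enumerate}
\end{Th}

\begin{proof}
To prove $(2)\Rightarrow(1)$, take the binary filtration from Definition~\ref{mart}. Its steps lie in $\tilde\Omega$ by Lemma~\ref{steps}, and Lemma~\ref{key} for the lens $\tilde\Omega$ gives $\vf^*\in\Class_{\tilde\Omega}$.

Now suppose that (2) fails. Then there are $x,y\in\Omega$ such that, with $z=\alpha x+(1-\alpha)y$, the segment $[z,y]$ lies in $\Omega$ and $[x,z]$ contains a point $p\in\tilde\Omega_1\subset\Omega_1$. Slide $x$ toward $p$ until $x\in\partial\Omega_1$, and slide $y$ away from $p$ until $y\in\partial\Omega_0$. The latter is possible, since otherwise~\eqref{cone} would put the whole ray from $p$ through $y$ inside $\Omega_1$. These moves can only push $z$ away from $p$. Hence still $p\in[x,z]$ and, by the convexity of $\Omega_1$, still $[z,y]\subset\Omega$.

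Let $L$ be a supporting line of $\Omega_1$ at $x$. The set $L\cap\cl\Omega_0$ contains no ray: otherwise~\eqref{cone} would give a ray from $x$ inside $L\cap\cl\Omega_1\subset\partial\Omega_1$, contrary to strict convexity. So this set is a non-vertical chord $[a,b]\subset\Omega$ through $x$, with $a,b\in\partial\Omega_0$. The set $\Omega_1$ lies strictly above $L$; hence so do $p$ and $y$. The arc of $\partial\Omega_0$ from $a$ to $b$ lies below $L$, so $y_1$ is not between $a_1$ and $b_1$.

Take $\omega$ and $S$ from the definition of admissibility. Put $\vf=y$ outside $S$, and let $\vf$ take the values $a$ and $b$ on $S$ so that $\av{\vf}{S}=x$. Then $\av{\vf}{\omega}=z$. If $\cF$ is not binary, make it binary by inserting algebras that split one atom in two at a time, with $\omega$ split into $S$ and $\omega\setminus S$. Each atom of the binary filtration lies in $S$, is disjoint from $S$, or contains $\omega$. The average of $\vf$ over it lies in $[a,b]$, equals $y$, or lies in $[z,y]$, respectively. Thus $\vf\in\Class_\Omega^\cF$, and every step other than the one from $\omega$ to $S$ lies in $[a,b]$ or $[z,y]$, hence in $\Omega$. As $\mu(S)=\alpha\mu(\omega)$, condition~\eqref{mass} holds, and $\vf$ generates an $\alpha$-martingale.

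Since $y_1$ is not between $a_1$ and $b_1$, the function $\vf^*$ takes the values $a$ and $b$ on an interval of length $\mu(S)$ at one end of $(0,1)$, and equals $y$ elsewhere. As this interval grows to length $\mu(\omega)$, the average of $\vf^*$ over it moves along $[x,z]$ from $x$ to $z$. It passes through $p\notin\tilde\Omega$, so (1) fails.
\end{proof}

The absence of atoms was used only to define $\vf$ on $S$, exactly as in~\cite{SVZ}. It cannot be dropped from $(1)\Rightarrow(2)$. For two points of mass $\alpha=1/2$ and the $\BMO$ lens below, (1) holds with $\tilde\Omega=\Omega$, whereas (2) does not.

\section{Examples}\label{s3}
Let $\rho(x)=x_2-x_1^2$ on $\R^2$, or let $\rho(x)=x_1x_2-1$ on the open positive quadrant. In both cases $\Omega^c=\{0\le\rho\le c\}$ is a lens for $c>0$. In the first case, $(f,f^2)\in\Class_{\Omega^c}$ means $\|f\|_{\BMO}^2\le c$. In the second, $(w,w^{-1})\in\Class_{\Omega^c}$ means $[w]_{A_2}\le1+c$. The following constants were found in~\cite{SVZ}, where other lenses are treated as well.

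\begin{Prop}\label{quad}
In both cases, $\Omega^{\tilde c}$ is an $\alpha$-extension of $\Omega^c$ if and only if $\tilde c\ge c'$, where $c'=\frac{(1+\alpha)^2}{4\alpha}\,c$.
\end{Prop}

\begin{proof}
Let $x,y\in\Omega^c$ and $[\alpha x+(1-\alpha)y,\,y]\subset\Omega^c$. Compare the polynomials
\[
r(t)=\rho\big(tx+(1-t)y\big),\qquad r_0(t)=\frac{c}{\alpha}\,t\,(1+\alpha-t),
\]
both of degree at most two. We have $r_0(0)=0$ and $r_0(\alpha)=r_0(1)=c$, so $r-r_0$ is non-negative at $0$ and non-positive at $\alpha$ and $1$. Lagrange interpolation at these three nodes gives $r\le r_0\le c'$ on $[\alpha,1]$. Also $r\le c\le c'$ on $[0,\alpha]$, and $r\ge0$ on $[0,1]$ by the convexity of $\cl\Omega_0$. Thus $[x,y]\subset\Omega^{c'}$.

For the converse, note that $\rho=c'(1-u^2)$ on the segment
\[
u\mapsto\big(u\sqrt{c'},\,c'\big)\quad\text{or}\quad
u\mapsto\big(\sqrt{1+c'}+u\sqrt{c'},\,\sqrt{1+c'}-u\sqrt{c'}\big),\qquad |u|\le1,
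\]
in the first or the second case, respectively. Take $y$ at $u=-1$ and $x$ at $u=\frac{1-\alpha}{1+\alpha}$. Then $r=r_0$, so $x$ and $y$ satisfy the conditions above, and $\rho$ attains the value $c'$ on $[x,y]$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{corBMO} and~\ref{corA2}]
Let $\cF$ be the dyadic filtration of $[0,1]^n$ and let $\alpha=2^{-n}$. This $\alpha$ is admissible, and~\eqref{mass} holds for every function. Here $c'=(2^n+1)^2\,2^{-n-2}c$. By Proposition~\ref{quad} and Lemmas~\ref{steps} and~\ref{key}, rearrangement maps $\Class_{\Omega^c}^\cF$ into $\Class_{\Omega^{c'}}$. By Proposition~\ref{quad} and Theorem~\ref{main}, it does not map this class into $\Class_{\Omega^{\tilde c}}$ when $c\le\tilde c<c'$. Apply this to $\vf=(f,f^2)$, and to $\vf=(w,w^{-1})$ with $c=Q-1$.
\end{proof}

\end{document}
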